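\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{mainmain}{Main Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lk}{\mathrm{lk}}

\begin{document}

\title[A short proof of the Tits Alternative for recurrent complexes]
{A short proof of the Tits Alternative for $2$-dimensional recurrent complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Tits Alternative of Osajda and Przytycki for
groups acting on $2$-dimensional recurrent complexes with cell stabilisers of
bounded order. It rests on two ping-pong arguments, and needs no accessibility
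theorem, limits of groups, disc diagrams or ergodic theory.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Tits \cite{Tits}, a finitely generated linear group without
nonabelian free subgroups is virtually solvable. This dichotomy, the \emph{Tits
Alternative}, is also expected in the presence of nonpositive curvature.
Ballmann and Brin \cite{BB} established it for a group acting properly and
cocompactly on a $2$-dimensional $\mathrm{CAT}(0)$ complex, but their argument
does not cover the subgroups of such a group. To handle actions that are not
cocompact, Osajda and Przytycki \cite{OP} introduced \emph{recurrent} complexes
(see Definition~\ref{def:rec}). After subdivision, $2$-dimensional Euclidean
buildings, $2$-dimensional systolic complexes and simply connected $B(6)$
complexes are all recurrent.

\medskip

The purpose of this article is to give a simpler proof of their theorem. A
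\emph{triangle complex} is a $2$-dimensional simplicial complex whose triangles
are Euclidean, and groups act on it by simplicial isometries. An action is
\emph{almost free} if the orders of the cell stabilisers are bounded. It is
\emph{without inversions} if the stabiliser of each cell acts trivially on that
cell.

\begin{mainmain}
Suppose that a finitely generated group $G$ acts almost freely on a simply
connected triangle complex $X$, and that $X$ is recurrent with respect to $G$.
If $G$ has no nonabelian free subgroup, then $G$ is virtually cyclic or
virtually $\Z^2$.
\end{mainmain}

In \cite{OP} the action is also assumed to be without inversions, or else to
satisfy the finiteness condition of \cite[Rem~2.8]{OP}. We need neither
assumption.

We keep from \cite{OP} the division into two cases, according to whether $X$
contains a \emph{thick} invariant cocompact subcomplex, that is, one that
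branches along an edge and has no free edges. If it does, the original proof
applies Poincar\'e recurrence to a Markov measure and maps a dumbbell graph to
$X/G$. If it does not, the proof is harder. There $G$ is written as a direct
limit of fundamental groups of graphs of groups. Linnell's accessibility theorem
\cite{Lin} and a count of the possible vertex groups and edge maps show that
only finitely many isomorphism types occur, and residual finiteness, through the
Hopf property, shows that the limit stabilises. Separate arguments deal with
spheres, with hyperbolic planes, with intersecting flats and with uncountable
$X$.

We are not aware of any other proof. The later Tits Alternative for
$2$-dimensional $\mathrm{CAT}(0)$ complexes \cite{OP2} does not cover all
recurrent complexes, and it quotes the second case from \cite[Prop~3.7]{OP}.
Proposition~\ref{prop:thin} below can be substituted there as well.

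\medskip

\noindent\textbf{Idea of proof of the Main Theorem.}
In the thick case, take three geodesics leaving a point of a branching edge
perpendicularly. The sets of directions that they can be prolonged to reach are
pairwise disjoint, and we play ping-pong on these three sets. The elements that
play are supplied by a finite double count.

In the other case, the main point is that finitely many relations of $G$
suffice, and that they can be chosen in advance. Fix a finite generating set and
a bound $N$ on the orders of stabilisers. There is a \emph{finite} list of pairs
of words such that in any non-elementary action on a tree with edge stabilisers
of order $\leq N$, one of these pairs generates a free group of rank~$2$. If $G$
has no such subgroup, then each pair satisfies a relation in $G$. The loops
given by these relations are all contractible in a single cocompact subcomplex
$Y$. Since $X$ has no thick invariant cocompact subcomplex, $Y$ collapses to a
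union of edges and surfaces, and so it maps to the graph $\Gamma$ recording
their incidences. Suitable lifts of the generators to the tree
$\widetilde\Gamma$ still satisfy the chosen relations, so they act elementarily.
Hence $G$ is virtually cyclic or preserves one of the surfaces.

\medskip

\noindent\textbf{Sources.}
We use no result of \cite{OP} or \cite{OP2}. Apart from basic algebraic
topology, we quote three classical facts, each stated where it is needed: the
ping-pong lemma, Serre's fixed point lemma for trees, and the geometrisation of
$2$-orbifolds.

Several ideas are borrowed. Collapsing free edges, crushing surfaces to vertices
and lifting the action to a universal cover all appear in \cite[Lem~3.2]{OP}.
The weights in Lemma~\ref{lem:count} are the transition probabilities of
\cite{OP}, which were inspired by \cite{BB}. A finite argument for free actions
was suggested by Shepherd \cite[Rem~2.14]{OP}, and our treatment of stabilisers
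is the usual mass transport count, cf.\ \cite{BLPS}. Lemma~\ref{lem:tree} is a
version for trees of a standard argument from the study of uniform exponential
growth, see \cite{Kou}, \cite[Lem~2.7]{Fuj} and \cite[Lem~2.6]{CM}. Retaining
only finitely many relations of a group is also an old device, see e.g.\
\cite{BS}. What we contribute is the use of Lemma~\ref{lem:tree} in place of the
limit and accessibility argument, and the ping-pong on directions in place of
the dumbbell.

\medskip

\noindent\textbf{Organisation.}
Section~\ref{sec:rec} recalls the definition of recurrence and settles the thick
case. The finite list of pairs is produced in Section~\ref{sec:trees}. In
Section~\ref{sec:cs} we settle the remaining case and deduce the Main Theorem.

\section{Recurrent complexes}
\label{sec:rec}

Topological notions refer to the CW topology. The \emph{degree} of an edge in a
complex is the number of triangles of that complex containing it. The following
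is \cite[Def~2.1]{OP}, written in terms of arrows.

\begin{definition}
\label{def:rec}
Let $G$ act on a triangle complex $X$. A \emph{direction} is a unit vector $a$
based at an interior point $x$ of an edge $e$ and pointing into the interior of
a triangle $T\supset e$. Every other triangle $T'\supset e$ contains exactly one
direction at $x$ that forms with $a$ a geodesic in $T\cup T'$. The set of these
directions is denoted by $H(a)$. Thus $|H(a)|=\deg e-1$, and $b\in H(a)$ is
equivalent to $a\in H(b)$. If the segment issuing from $a$ leaves $T$ at a point
that is not a vertex, then $I(a)$ is the direction at that point aiming back
along the segment, so that $I(I(a))=a$. We write
\[
a\to b \quad\text{if}\quad b\in H(I(a)).
\]
The complex $X$ is \emph{recurrent with respect to $G$} if it has a
$G$-invariant set $A$ of directions with the following properties.
\begin{enumerate}[(i)]
\item Each triangle contains finitely many elements of $A$.
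\item If $a\in A$, then $H(a)\subseteq A$.
\item If $a\in A$, then $I(a)$ exists and lies in $A$.
\item Each edge $e$ of degree $\geq 3$ has an interior point at which all the
directions perpendicular to $e$ lie in $A$.
\item No path $a_0\to\cdots\to a_n$ in $A$ with $n\geq 1$ satisfies $a_n=a_0$ or
$a_n=I(a_0)$.
\end{enumerate}
\end{definition}

The arrows are $G$-invariant, and by the symmetry of $H$ they can be reversed:
\begin{equation}
\label{eq:rev}
a\to b \iff I(b)\to I(a).
\end{equation}

\begin{definition}
A \emph{$G$-c.s.}\ (invariant cocompact subcomplex) of a simplicial complex with
an action of $G$ is a $G$-invariant subcomplex with finitely many orbits of
cells. It is \emph{thick} if none of its edges has degree~$1$ in it, and some
edge has degree $\geq 3$ in it.
\end{definition}

Up to discarding the cells that lie in no triangle, this is the notion of
thickness from \cite{OP}. Note that if cell stabilisers are finite, then every
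$G$-c.s.\ is locally finite.

\begin{prop}
\label{prop:thick}
Let $G$ act with finite cell stabilisers on a triangle complex $X$ that is
recurrent with respect to $G$. If $X$ has a thick $G$-c.s., then $G$ has a
nonabelian free subgroup.
\end{prop}

Conditions (i)--(v) pass to a $G$-invariant subcomplex when we keep only the
directions in its triangles. So for the rest of this section we assume that $X$
is itself cocompact and thick. Then all degrees are finite, $A/G$ is finite, and
each $a\in A$ has finite stabiliser $G_a$.

\begin{lemma}
\label{lem:count}
Let $B\subseteq A$ be $G$-invariant. If no arrow leaves $B$, then no arrow
enters $B$.
\end{lemma}

\begin{proof}
For an arrow $a\to b$, the directions $I(a)$ and $b$ are based at the same point
of an edge $e$. Give this arrow the weight $p(a,b)=1/(\deg e-1)$. The successors
of $a$ form the nonempty set $H(I(a))$, and the predecessors of $b$ form the
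nonempty set $I(H(b))$. Hence the arrows with a given tail have total
weight~$1$, and so do the arrows with a given head. Let $m(b)\leq 1$ be the
total weight of the arrows from $B$ to $b$.

Add up the numbers $p(a,b)/|G_a\cap G_b|$ over the $G$-orbits of arrows $a\to b$
with $a,b\in B$. The $G_a$-orbit of such an arrow has $|G_a|/|G_a\cap G_b|$
elements, and similarly for $G_b$. So grouping the terms first by tails and then
by heads gives
\[
\sum_{a\in B/G}\frac{1}{|G_a|}=\sum_{b\in B/G}\frac{m(b)}{|G_b|}.
\]
These sums are finite, so $m(b)=1$ for every $b\in B$, as required.
\end{proof}

We use the \emph{ping-pong lemma} \cite[II.B.24]{dlH} in the following form. Let
$g,h$ be elements of a group acting on a set, and let $U,V$ be disjoint nonempty
subsets with $g^nU\subseteq V$ and $h^nV\subseteq U$ for all $n\neq 0$. Then
$g,h$ form a basis of a free group.

\begin{proof}[Proof of Proposition~\ref{prop:thick}]
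By (iv), there are three distinct directions $v_1,v_2,v_3\in A$ based at one
point of an edge and perpendicular to it. They satisfy
\begin{equation}
\label{eq:hex}
I(v_j)\to v_k\quad\text{for } j\neq k.
\end{equation}
Let $U_i\subseteq A$ be the set of endpoints of directed paths starting at
$v_i$, including $v_i$ itself. The sets $U_1,U_2,U_3$ are pairwise disjoint.
Indeed, if $b\in U_j\cap U_k$ with $j\neq k$, then \eqref{eq:rev} and
\eqref{eq:hex} give a path
\[
I(b)\to\cdots\to I(v_j)\to v_k\to\cdots\to b,
\]
which is forbidden by (v).

Fix $i,j\in\{1,2,3\}$, possibly equal. No arrow leaves $GU_i$, so by
Lemma~\ref{lem:count} no arrow enters it. The six arrows \eqref{eq:hex} form a
hexagon passing through $v_i$, so this whole hexagon lies in $GU_i$. Thus there
is $g\in G$ with $gI(v_j)\in U_i$. Reversing a path from $v_i$ to $gI(v_j)$, we
also get $g^{-1}I(v_i)\in U_j$. By \eqref{eq:hex}, it follows that
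\[
gU_k\subseteq U_i\quad\text{for } k\neq j,
\qquad
g^{-1}U_k\subseteq U_j\quad\text{for } k\neq i.
\]
Let $g$ be the element obtained for $(i,j)=(1,2)$, and let $h$ be the one
obtained for $(i,j)=(3,3)$. Put $V=U_1\cup U_2$. Then $g^nU_3\subseteq V$ for
all $n\neq 0$, and $h^{\pm1}V\subseteq U_3$. Consequently
$hg^nh^{-1}V\subseteq U_3$ for all $n\neq 0$, and the ping-pong lemma applies to
$g$ and $hgh^{-1}$.
\end{proof}

\section{Actions on trees}
\label{sec:trees}

Let a group generated by a finite set $S$ act without inversions on a simplicial
tree. An element fixing no vertex translates along a unique line, its
\emph{axis}. \emph{Serre's lemma} says that if all the elements $t$ and $tt'$
with $t,t'\in S$ fix vertices, then the whole group fixes a vertex. See
\cite[I.6.4 and I.6.5]{Ser}.

\begin{definition}
Let $S$ be a finite alphabet and let $N\geq 1$. A \emph{test pair} is a pair of
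words
\[
\big(w^{N+1},\ s\,w^{N+1}s^{-1}\big),
\]
where $s\in S$ and $w$ has the form $t$ or $tt'$ with $t,t'\in S$.
\end{definition}

For given $S$ and $N$ there are only finitely many test pairs.

\begin{lemma}
\label{lem:tree}
Let a group $K$ generated by a finite set $S$ act without inversions on a tree,
with edge stabilisers of order $\leq N$. Then $K$ fixes a vertex, or $K$ is
virtually cyclic, or some test pair represents a basis of a free subgroup
of~$K$.
\end{lemma}

\begin{proof}
Suppose that $K$ fixes no vertex. By Serre's lemma, some element $g$ of the form
$t$ or $tt'$ translates along an axis $L$, by a distance $\ell\geq 1$. If $sL=L$
for all $s\in S$, then $K$ acts on the line $L$ with finite kernel, and so it is
virtually cyclic. Otherwise, choose $s\in S$ such that the axis $L'=sL$ of
$h=sgs^{-1}$ is distinct from $L$.

We claim that $L\cap L'$ has at most $N\ell$ edges. If not, it contains a
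segment of $N\ell+1$ edges. After possibly inverting $h$, both $g$ and $h$
translate along this segment in the same direction. Its first edge $e$ then
satisfies $g^ie=h^ie$ for $i=0,\dots,N$. The $N+1$ elements $h^{-i}g^i$
stabilise $e$, so two of them coincide. This gives $g^k=h^k$ for some $k\geq 1$,
whence $L=L'$. This contradiction proves the claim.

Let $\pi,\pi'$ be the nearest point projections onto $L,L'$. Each of the sets
$J=\pi(L')$ and $J'=\pi'(L)$ is a single point or equals $L\cap L'$, so it has
diameter $\leq N\ell$. Put
\[
U=\pi^{-1}(L-J),\qquad U'=\pi'^{-1}(L'-J').
\]
If $y\in U$, then every path from $y$ to $L'$ passes through $\pi(y)\in L$, and
so $\pi'(y)\in J'$. Thus the nonempty sets $U,U'$ are disjoint. For $|n|>N$ we
have $g^nJ\cap J=\emptyset$. Since $\pi(U')\subseteq J$ and $\pi$ commutes with
$g$, we obtain $g^nU'\subseteq U$. Symmetrically, $h^nU\subseteq U'$. By the
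ping-pong lemma, $g^{N+1}$ and $h^{N+1}$ form a basis of a free group.
\end{proof}

For arbitrary actions on trees there is no such bound on the length of free
generators \cite{BF}.

\section{Cocompact subcomplexes without branching}
\label{sec:cs}

The next statement involves neither the metric nor recurrence. It is
\cite[Prop~3.7]{OP} without the assumption that $X$ has no simplicial
$2$-spheres, cf.\ \cite[Rem~3.8]{OP}.

\begin{prop}
\label{prop:thin}
Suppose that a finitely generated group $G$ acts almost freely and without
inversions on a simply connected $2$-dimensional simplicial complex $X$ that has
no thick $G$-c.s. If $G$ has no nonabelian free subgroup, then $G$ is virtually
cyclic or virtually $\Z^2$.
\end{prop}

In the next two lemmas $G$ and $X$ are as in Proposition~\ref{prop:thin}. We
call a $G$-c.s.\ \emph{thin} if each of its edges has degree $0$ or $2$ in it.

\begin{lemma}
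\label{lem:collapse}
Each $G$-c.s.\ $Y$ retracts equivariantly onto a thin $G$-c.s.\ $Z$ with the
same vertices. Moreover, $Z$ contains every subcomplex $P\subseteq Y$ all of
whose edges have degree $2$ in $P$.
\end{lemma}

\begin{proof}
Suppose that an edge $e$ lies in exactly one triangle $T$ of $Y$. If
$ge\subset T$, then $gT=T$, and so $g$ fixes $T$ pointwise. Hence a retraction
of $T$ onto its two other sides extends to an equivariant retraction of $Y$,
which removes the interiors of the translates of $e$ and $T$. None of the
removed cells belongs to $P$. The number of orbits of triangles drops, so after
finitely many steps there is no edge of degree~$1$. The resulting $G$-c.s.\ is
not thick, hence it is thin.
\end{proof}

\begin{definition}
Let $Z$ be a thin $G$-c.s. A \emph{block} of $Z$ is the closure of a component
of $Z-Z^0$. Distinct blocks meet only in vertices. Let $\Gamma(Z)$ be the
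bipartite graph whose vertices are the vertices and the blocks of $Z$, with each
block joined to the vertices that it contains. Let
\[
q\colon Z\to\Gamma(Z)
\]
be the map that is simplicial on the barycentric subdivision, sends each vertex
of $Z$ to itself, and sends the barycentre of an edge or a triangle to the block
containing it. This map is equivariant and onto.
\end{definition}

\begin{lemma}
\label{lem:block}
Each block $P$ of a thin $G$-c.s.\ $Z$ is an edge or a simply connected surface
without boundary.
\end{lemma}

\begin{proof}
Suppose that $P$ is not an edge, so that all its edges have degree $2$ in $P$.
Any loop $\alpha$ in $P$ is contractible in a finite subcomplex of $X$, hence in
some $G$-c.s.\ $Y\supseteq Z$. By Lemma~\ref{lem:collapse}, $\alpha$ is
contractible in a thin $G$-c.s.\ $Z'\supseteq P$. As $Z'$ is thin, $P$ is a
block of $Z'$. Since $P$ is connected and $\Gamma(Z')$ is a graph, the inclusion
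$P^0\subset P$ extends to a continuous map $\varphi\colon\Gamma(Z')\to P$. The
map equal to the identity on $P$ and to $\varphi\circ q$ on the remaining cells
is a retraction $Z'\to P$. So $\alpha$ is contractible in $P$, and $P$ is simply
connected.

For a vertex $v$ of $P$, the set $P-\{v\}$ is connected, because its dense
subset $P-P^0$ is. The Mayer--Vietoris sequence for $P-\{v\}$ and the open star
of $v$ contains the exact piece
\[
0=H_1(P)\to\widetilde H_0(\lk_vP)\to\widetilde H_0(P-\{v\})=0.
\]
Thus the link $\lk_vP$ is connected. It is a finite graph with all valences
equal to $2$, so it is a circle.
\end{proof}

Consider a group acting simplicially, cocompactly and with finite stabilisers on
a triangulated simply connected surface without boundary. By the
\emph{geometrisation of $2$-orbifolds} \cite[\S2]{Sco}, its quotient by the
finite kernel of the action is isomorphic to a discrete cocompact group of
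isometries of the sphere, the Euclidean plane or the hyperbolic plane. Hence
such a group is finite, is virtually $\Z^2$, or has a nonabelian free subgroup.

\begin{proof}[Proof of Proposition~\ref{prop:thin}]
Let $S$ be a finite generating set of $G$, and let $N$ bound the orders of the
cell stabilisers. Since $G$ has no nonabelian free subgroup, for each test pair
$(u,v)$ we can choose a nontrivial reduced word $\rho$ in two letters such that
$\rho(u,v)$ represents $1\in G$. Let $R$ be the finite set of the chosen words
$\rho(u,v)$ in the alphabet $S^{\pm1}$.

Fix a vertex $o\in X$. For $s\in S$, choose an edge-path $\gamma_s$ from $o$ to
$so$, and let $\gamma_{s^{-1}}$ be the reverse of $s^{-1}\gamma_s$. A word
$r=s_1\cdots s_n$ determines the concatenation
\[
\gamma_r=\gamma_{s_1}\cdot (s_1\gamma_{s_2})\cdots
(s_1\cdots s_{n-1}\gamma_{s_n}),
\]
which is a loop if $r\in R$. Since $X$ is simply connected and $R$ is finite,
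there is a connected finite subcomplex containing $o$ and all the $\gamma_s$,
$s\in S^{\pm1}$, in which all the loops $\gamma_r$, $r\in R$, are contractible.
The union $Y$ of its translates is a connected $G$-c.s. Let $Z$ be the retract
of $Y$ from Lemma~\ref{lem:collapse}, let $\Gamma=\Gamma(Z)$, and let
$f\colon Y\to\Gamma$ be the retraction followed by $q$. The map $f$ is
equivariant and onto. In particular, $\Gamma$ is connected.

Let $\widetilde\Gamma$ be the universal cover of $\Gamma$, which is a tree. Let
$\widetilde G$ be the group of pairs consisting of an element of $G$ and a lift
to $\widetilde\Gamma$ of its action on $\Gamma$. The kernel of
$\widetilde G\to G$ is the deck group, which acts freely. Moreover, $G$
preserves the bipartition of $\Gamma$, so an element stabilising an edge of
$\Gamma$ fixes a vertex of $Z$. Therefore $\widetilde G$ acts on
$\widetilde\Gamma$ without inversions and with edge stabilisers of order
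$\leq N$.

Fix a lift $\tilde o$ of $f(o)$. For $s\in S$, let $\tilde s\in\widetilde G$ be
the lift of $s$ that sends $\tilde o$ to the endpoint of the lift of
$f\circ\gamma_s$ starting at $\tilde o$. Then the value
$\tilde r\in\widetilde G$ of any word $r$ on the elements $\tilde s$ sends
$\tilde o$ to the endpoint of the lift of $f\circ\gamma_r$ starting at
$\tilde o$. For $r\in R$ the loop $f\circ\gamma_r$ is contractible, so
$\tilde r$ is a deck transformation fixing $\tilde o$, that is, $\tilde r=1$.

Consequently, no test pair represents a basis of a free subgroup of
$K=\langle\tilde s: s\in S\rangle$. By Lemma~\ref{lem:tree}, $K$ is virtually
cyclic or fixes a vertex of $\widetilde\Gamma$. Since $K$ maps onto $G$, the
group $G$ is virtually cyclic or fixes a vertex of $\Gamma$. In the latter case,
by Lemma~\ref{lem:block}, $G$ preserves a vertex, an edge or a simply connected
surface in $Z$. If it preserves a vertex or an edge, then it is finite. If it
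preserves a surface, then it acts on that surface cocompactly, and so it is
finite or virtually $\Z^2$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Proposition~\ref{prop:thick}, $X$ has no thick $G$-c.s. The action of $G$ on
the barycentric subdivision $X'$ is almost free and without inversions. The
edges of $X'$ that are interior to a triangle of $X$ have degree~$2$. So a
subcomplex of $X'$ without edges of degree~$1$ contains all or none of the six
triangles subdividing a given triangle of $X$. Hence the triangles of a thick
$G$-c.s.\ of $X'$ would form the subdivision of a thick $G$-c.s.\ of $X$. Thus
$X'$ has no thick $G$-c.s., and Proposition~\ref{prop:thin} applied to $X'$
finishes the proof.
\end{proof}

\begin{rem}
Of the two kinds of paths excluded by Definition~\ref{def:rec}(v), we needed to
exclude only those with $a_n=I(a_0)$. The Main Theorem therefore remains true if
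closed paths are allowed.
\end{rem}

\end{document}
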